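\documentclass[reqno]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[pdfborder={0 0 0}]{hyperref}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kpz}{\mathcal{H}}
\newcommand{\she}{\mathcal{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\hlambda}{\hat{\lambda}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\Nf}{N^{\mathsf{f}}}
\newcommand{\pk}{\mathsf{p}}
\newcommand{\gk}{\mathsf{g}}
\newcommand{\modJ}{\mathrm{mod}_J}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\funcspace}{C([0,\infty),C(\RR))}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
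\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the KPZ equation limit of the SHS6V model]{A short proof of the KPZ equation limit of the stochastic higher spin six vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that the stochastic higher spin six vertex (SHS6V) model with spin parameters $I\geq 2$, $J\geq 1$ and near stationary initial data has the KPZ equation as its weakly asymmetric limit. We give a short proof, which also covers $I=1$. The quadratic variation of the noise is identified by squaring a linear relation that holds at each vertex. No Markov duality, Bethe ansatz or steepest descent analysis is needed.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
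\subsection{KPZ equation and weak KPZ universality}
Let $V,D>0$ and let $\xi$ be a space-time white noise. The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ86}
\begin{equation}\label{eq:kpz}
\partial_t\kpz=\frac V2\partial_x^2\kpz-\frac V2(\partial_x\kpz)^2+\sqrt D\,\xi
\end{equation}
is the basic continuum model of a randomly growing interface. Its \emph{Hopf--Cole solution} with initial condition $\kpz^{ic}$, independent of $\xi$, is $\kpz=-\log\she$. Here $\she$ is the mild solution of the stochastic heat equation (SHE)
\begin{equation}\label{eq:she}
\partial_t\she=\frac V2\partial_x^2\she-\sqrt D\,\she\xi,\qquad \she(0,\cdot)=\she^{ic}:=e^{-\kpz^{ic}}.
\end{equation}
By Mueller's theorem \cite{Mue91}, almost surely $\she(t,x)>0$ for all $t,x$.

Weak universality is the principle that \eqref{eq:kpz} governs growth models whose asymmetry is sent to zero at a suitable rate. Bertini and Giacomin \cite{BG97} established it for the asymmetric simple exclusion process, using G\"artner's microscopic Hopf--Cole transform \cite{Gar88}. Among vertex models, Corwin and Tsai \cite{CT17} treated a regime with unbounded occupation numbers, Corwin, Ghosal, Shen and Tsai \cite{CGST20} treated the stochastic six vertex model, and Lin \cite{Lin20a} treated its higher spin version. The last two proofs rest on a long analysis of an exact formula for a two particle transition probability. We show that this analysis can be replaced by an elementary identity.

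\subsection{The SHS6V model}\label{sec:model}
The model is due to Corwin and Petrov \cite{CP16}. Fix $I,J\in\ZZ_{\geq1}$ and take
\begin{equation}\label{eq:cond}
q>1,\qquad \nu=q^{-I},\qquad -q^{-(I+J-1)}<\alpha<0.
\end{equation}
A vertex with parameter $\alpha$ receives $m\in\{0,\dots,I\}$ lines from below and $h\in\{0,1\}$ lines from the left. It sends one line to the right with probability
\begin{equation}\label{eq:weights}
\pi_\alpha(m,0)=\frac{\alpha(1-q^m)}{1+\alpha}\quad\text{if }h=0,\qquad
\pi_\alpha(m,1)=\frac{\alpha+\nu q^m}{1+\alpha}\quad\text{if }h=1,
\end{equation}
and none otherwise. The remaining lines go up. Write $\modJ(t):=t-J\lfloor t/J\rfloor$.

\begin{defin}\label{def:model}
In the \textbf{unfused SHS6V model}, the vertex $(t,x)\in\ZZ_{\geq0}\times\ZZ$ has parameter $\alpha(t):=\alpha q^{\modJ(t)}$. The rows $t=0,1,\dots$ are sampled in turn, each from left to right. Let $\eta_x(t)$ count the lines entering $(t,x)$ from below, and let the flux $K(t,x)\in\{0,1\}$ count those leaving it to the right. The height function is determined by $N(0,0)=0$ and
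\begin{equation}\label{eq:height}
N(t,x)-N(t,x-1)=\eta_x(t),\qquad N(t,x)-N(t+1,x)=K(t,x).
\end{equation}
The \textbf{fused SHS6V model} is the process $\vec\eta(Jt)$, with height function $\Nf(t,x):=N(Jt,x)$.
\end{defin}

Section \ref{sec:biinfinite} explains how to sample a row that has no leftmost line. The resulting model is that of \cite[Definition 2.3]{Lin20a}. When there is a leftmost line, fusion \cite[Theorem 3.15]{CP16} identifies $\vec\eta(Jt)$ in law with the vertex model carrying up to $J$ lines on each horizontal edge; our proof does not use this fact. We extend $\Nf$ to real arguments by linear interpolation, in space and then in time.

\subsection{Result}
Fix $\rho\in(0,I)$ and $b\in\big(\frac{I+J-2}{I+J-1},1\big)$. The \emph{weakly asymmetric scaling} is
\begin{equation}\label{eq:scaling}
q=e^{\sqrt\ep},\qquad \frac{1+\alpha q}{1+\alpha}=b,\qquad \ep\downarrow0.
\end{equation}
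We center the height function with the constants
\[
\lambda_\ep=\frac{1+\alpha-q^\rho(\alpha+\nu)}{1+\alpha q^J-q^\rho(\alpha q^J+\nu)},\qquad
\mu_\ep=\frac{\alpha q^\rho(1-q^J)(1-\nu)}{(1+\alpha q^J-q^\rho(\alpha q^J+\nu))(1+\alpha-q^\rho(\alpha+\nu))},
\]
and set
\begin{equation}\label{eq:Hep}
\kpz_\ep(t,x):=\sqrt\ep\Big(\Nf(\ep^{-2}t,\ep^{-1}x+\ep^{-2}\mu_\ep t)-\rho(\ep^{-1}x+\ep^{-2}\mu_\ep t)\Big)-\ep^{-2}t\log\lambda_\ep .
\end{equation}
Spaces of continuous functions carry the locally uniform topology. We write $\Rightarrow$ for convergence in law and $\norm{\cdot}_n$ for the $L^n$ norm of a random variable.

\begin{defin}\label{def:nearstat}
Let $Z(0,x)=q^{-N(0,x)+\rho x}$. The initial data, which depend on $\ep$, are \textbf{near stationary with density $\rho$} if to each $n\in\ZZ_{\geq1}$ and $a\in(0,\frac12)$ there correspond $C,u>0$ with
\[
\norm{Z(0,x)}_n\leq Ce^{u\ep|x|},\qquad
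\norm{Z(0,x)-Z(0,x')}_n\leq C(\ep|x-x'|)^ae^{u\ep(|x|+|x'|)}
\]
for all $x,x'\in\ZZ$ and all small $\ep$.
\end{defin}

\begin{theorem}\label{thm:main}
Let $I,J\geq1$. Consider the SHS6V model under the scaling \eqref{eq:scaling}, with initial data near stationary with density $\rho$. If $\kpz_\ep(0,\cdot)\Rightarrow\kpz^{ic}$ in $C(\RR)$, then
\[
\kpz_\ep\Rightarrow\kpz\quad\text{in }\funcspace\text{ as }\ep\downarrow0.
\]
The limit is the Hopf--Cole solution of \eqref{eq:kpz} started from $\kpz^{ic}$, with $V=JV_*$ and $D=JD_*$, where
\[
V_*=\frac{(I+J)b-(I+J-2)}{I^2(1-b)},\qquad D_*=\frac{\rho(I-\rho)}{I}\,V_*.
\]
\end{theorem}

For $I\geq2$ this is \cite[Theorem 1.6]{Lin20a}, and for $I=J=1$ it is \cite[Theorem 1.1(a)]{CGST20}. The case $I=1$, $J\geq2$ is in neither statement, and requires no extra work here.

\begin{remark}
We have corrected two misprints in the arXiv version of \cite{Lin20a}. The last term of \eqref{eq:Hep} is printed there without the factor $\ep^{-2}$; compare \cite[Theorem 1.1]{CGST20}. Also, the inequality between $\alpha$ and $-q^{-(I+J-1)}$ is reversed in Condition 1.1 of that paper; compare Lemma \ref{lem:wsc} below.
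\end{remark}

\subsection{Method}
Like \cite{CGST20,Lin20a}, we follow the scheme of \cite{BG97}. An exponential $Z$ of the height function solves a discrete SHE. One proves tightness and then checks that every limit point solves the martingale problem for \eqref{eq:she}. The difficulty is that the variance of the discrete noise depends on the local configuration. It becomes a constant multiple of $\ep Z^2$ only after averaging. This \emph{self-averaging} occupies Sections 3, 4, 7 and 8 of \cite{Lin20a}, which combine two Markov dualities, a Bethe ansatz formula and steepest descent estimates.

We keep the discrete SHE in its local form
\[
\LL Z(t,x)=M(t,x),
\]
where $\LL Z$ is a linear combination of the four values of $Z$ around a vertex, and $M$ is a martingale increment for the order in which the vertices are sampled. This is the \emph{four point relation} of Borodin and Gorin \cite[Theorem 3.1]{BG19}, extended to higher spin by Lin \cite{Lin20b}. Those papers and \cite{ST19} use it to obtain the stochastic telegraph equation under a different scaling. For us, its first benefit is that Burkholder's inequality applies directly, so we need not estimate correlations within a row.

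The main step is to square the relation. With $\Delta(t,x)=Z(t+1,x)-Z(t,x)$, this gives an exact identity of the form
\begin{equation}\label{eq:introkey}
M(t,x)^2=c_0\,\LL(Z^2)(t,x)+c_1\Delta(t,x)^2-c_2\Delta(t,x-1)^2+\text{martingale increment}.
\end{equation}
Against a test function, the term $\LL(Z^2)$ is negligible after summation by parts. The remaining squares are squares of \emph{time} increments. They involve the flux $K$ and not the occupation variable $\eta$. The relation $\eta^2=\eta$ fails when $I\geq2$, which is the reason for the second duality in \cite{Lin20a}. But $K^2=K$ for every $I$, and this expresses $\Delta^2$ through $\ep Z^2$ and a time increment of $Z^2$. The whole argument is Section \ref{sec:selfavg}. It gives an average over space and time, which is all that the martingale problem requires, whereas \cite[Proposition 6.8]{Lin20a} averages over time only.

Identity \eqref{eq:introkey} is a discrete relative of the energy identity given by It\^o's formula. Its closest antecedent known to us is in the telegraph regime \cite{BG19,ST19}, where gradient terms in the variance are rewritten through the square of the exponentiated height and then summed by parts. The rest of our proof is standard in outline. The construction on the whole line follows \cite{CT17,CGST20,Lin20a}, and the moment bounds follow the pattern of \cite{BG97,CST18}. Beyond textbook probability, we quote only two facts about the continuum SHE: its positivity, and the characterization in Proposition \ref{prop:mp}.

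\subsection{Outline}
Section \ref{sec:biinfinite} constructs the model on the whole line. Section \ref{sec:hc} derives the four point relation and restates Theorem \ref{thm:main} as convergence to the SHE. Section \ref{sec:tight} proves this convergence, given the self-averaging in Proposition \ref{prop:selfavg}. Section \ref{sec:selfavg} proves that proposition.

\subsection{Notation}
From now on $r,s,t,x,y$ are integers, and $(\tau,X)$ is a macroscopic space-time point. We fix an arbitrary $T<\infty$. Estimates are asserted for small $\ep$ and microscopic times at most $\ep^{-2}T$. A constant $C$ may depend on $I,J,b,\rho,T$, on test functions and on the constants in Definition \ref{def:nearstat}, but not on $\ep$. We write $\OO(a)$ for a quantity bounded in absolute value by $Ca$, and $\OO_2(a)$ for a random variable whose $L^2$ norm is at most $Ca$.

\section{The bi-infinite SHS6V model}\label{sec:biinfinite}
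Let $B(t,x,m,h)$ be Bernoulli variables with means $\pi_{\alpha(t)}(m,h)$, independent of each other and of $\vec\eta(0)\in\{0,\dots,I\}^\ZZ$. The sampling rule of Definition \ref{def:model} reads
\begin{equation}\label{eq:recursion}
K(t,x)=B\big(t,x,\eta_x(t),K(t,x-1)\big),\qquad \eta_x(t+1)=\eta_x(t)+K(t,x-1)-K(t,x).
\end{equation}
Order the vertices lexicographically, so that $(s,y)$ precedes $(t,x)$ if $s<t$, or if $s=t$ and $y<x$. Let $\FF(t,x)$ be the completed $\sigma$-algebra generated by $\vec\eta(0)$ and the Bernoulli variables at the vertices preceding $(t,x)$. Define $\FF(t)$ in the same way from the rows $s<t$.

\begin{lemma}\label{lem:biinfinite}
Under \eqref{eq:cond}, the recursion \eqref{eq:recursion} almost surely has a unique solution. For this solution $\vec\eta(t)$ is $\FF(t)$-measurable, $K(t,x-1)$ is $\FF(t,x)$-measurable, and
\begin{equation}\label{eq:meanflux}
(1+\alpha(t))\,\EE\big[K(t,x)\,\big|\,\FF(t,x)\big]=\alpha(t)\big(1-q^{\eta_x(t)}\big)+(\alpha(t)+\nu)q^{\eta_x(t)}K(t,x-1).
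\end{equation}
\end{lemma}
\begin{proof}
Since $-\nu<\alpha(t)<0$, the numbers $\pi_{\alpha(t)}(m,0)$ and $\pi_{\alpha(t)}(m,1)$ lie in $[0,1]$. Both are positive if $m>0$, and both are less than one if $m<I$. Thus $B(t,x,m,0)=B(t,x,m,1)$ has positive probability for each $m$.

Suppose that $\vec\eta(t)$ has been constructed. By independence, almost surely there are sites $x$ arbitrarily far to the left with $B(t,x,\eta_x(t),0)=B(t,x,\eta_x(t),1)$. At such a site $K(t,x)$ does not depend on $K(t,x-1)$, and \eqref{eq:recursion} then determines the row to its right. This gives existence, uniqueness and measurability. We have $\eta_x(t+1)\in\{0,\dots,I\}$ because $\pi_{\alpha(t)}(0,0)=0$ and $\pi_{\alpha(t)}(I,1)=1$. Finally, \eqref{eq:meanflux} combines the two cases of \eqref{eq:weights}.
\end{proof}
The series that defines the flux in \cite[Lemma 2.1]{Lin20a} is obtained by iterating \eqref{eq:recursion} and solves it. By uniqueness, the two constructions agree.

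\section{Microscopic Hopf--Cole transform and SHE}\label{sec:hc}
\subsection{Microscopic Hopf--Cole transform}
For $0\leq j\leq J$ let
\[
d_j:=1+\alpha q^j-q^\rho(\alpha q^j+\nu),\qquad \beta_j:=\frac{q^\rho(\alpha q^j+\nu)}{d_j},\qquad\text{so that}\quad 1+\beta_j=\frac{1+\alpha q^j}{d_j}.
\]
With $j=\modJ(t)$, define the $J$-periodic sequences
\begin{gather*}
\beta=\beta(t):=\beta_j,\qquad \gamma=\gamma(t):=\beta_{j+1},\qquad \lambda(t):=d_j/d_{j+1},\\
\mu(t):=\beta-\gamma,\qquad v(t):=\beta(1+\beta)-\gamma(1+\gamma)=\mu(t)(1+\beta+\gamma).
\end{gather*}
Put $\hlambda(t):=\prod_{s<t}\lambda(s)$ and $\hmu(t):=\sum_{s<t}\mu(s)$. Telescoping over one period gives
\[
\hlambda(J)=\frac{d_0}{d_J}=\lambda_\ep,\qquad \hmu(J)=\beta_0-\beta_J=\frac{(1+\alpha)d_J-(1+\alpha q^J)d_0}{d_0d_J}=\mu_\ep.
\]

\begin{lemma}\label{lem:wsc}
Under \eqref{eq:scaling} and for small $\ep$, condition \eqref{eq:cond} holds, the numbers $\beta$, $1+\gamma$, $\mu(t)$, $v(t)$ lie in $[C^{-1},C]$, and
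\[
\lambda(t)=1-\frac\rho I\sqrt\ep+\OO(\ep),\qquad \mu(t)=\frac1I+\OO(\sqrt\ep),\qquad \sum_{t=0}^{J-1}v(t)=JV_*+\OO(\sqrt\ep).
\]
\end{lemma}
\begin{proof}
Let $\ell=1/(1-b)$. The assumption on $b$ says that $\ell>I+J-1$. Hence $\alpha=-1+\frac{q-1}{q-b}=-1+\ell\sqrt\ep+\OO(\ep)$ satisfies \eqref{eq:cond}. Expanding further,
\begin{gather*}
d_j=I\sqrt\ep+\OO(\ep),\qquad d_{j+1}-d_j=\alpha q^j(q-1)(1-q^\rho)=\rho\ep+\OO(\ep^{3/2}),\\
\beta_j=(\ell-I-j)/I+\OO(\sqrt\ep).
\end{gather*}
This gives the expansions of $\lambda(t)$ and $\mu(t)$. It also shows that $\beta_j$ and $1+\beta_{j+1}$ have positive limits for $j\leq J-1$. The sum of the $v(t)$ telescopes to $(\beta_0-\beta_J)(1+\beta_0+\beta_J)=J(2\ell-I-J)/I^2+\OO(\sqrt\ep)$, and $(2\ell-I-J)/I^2=V_*$.
\end{proof}

We use the microscopic Hopf--Cole transform of \cite{Lin20a}, but keep it on the fixed lattice:
\[
Z(t,x):=\hlambda(t)\,q^{-N(t,x)+\rho x},\qquad (t,x)\in\ZZ_{\geq0}\times\ZZ.
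\]
By \eqref{eq:height},
\begin{equation}\label{eq:ratios}
Z(t,x-1)=q^{\eta_x(t)-\rho}Z(t,x),\qquad Z(t+1,x)=\lambda(t)\big(1+(q-1)K(t,x)\big)Z(t,x).
\end{equation}
In particular, neighboring values of $Z$ have ratio $1+\OO(\sqrt\ep)$, and
\begin{equation}\label{eq:crude}
Z(t,x)\leq C^tZ(0,x)\leq C^tq^{I|x|}.
\end{equation}
Define the operator
\[
\LL f(t,x):=(1+\beta)f(t+1,x)-\beta f(t+1,x-1)-(1+\gamma)f(t,x)+\gamma f(t,x-1).
\]
The next proposition is the four point relation of \cite{BG19,Lin20b} in our normalization.

\begin{prop}\label{prop:fourpoint}
The variable $M(t,x):=\LL Z(t,x)$ is $\FF(t,x+1)$-measurable and satisfies
\[
\EE\big[M(t,x)\,\big|\,\FF(t,x)\big]=0,\qquad |M(t,x)|\leq C\sqrt\ep\,Z(t,x).
\]
\end{prop}
\begin{proof}
Measurability follows from Lemma \ref{lem:biinfinite}. Write $\EE'=\EE[\,\cdot\,|\FF(t,x)]$ and $j=\modJ(t)$. Multiply \eqref{eq:meanflux} by $(q-1)Z(t,x)$ and use \eqref{eq:ratios} to get
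\begin{align*}
(1+\alpha q^j)\Big(\frac{\EE'Z(t+1,x)}{\lambda(t)}-Z(t,x)\Big)
={}&\alpha q^j(q-1)\big(Z(t,x)-q^\rho Z(t,x-1)\big)\\
&+q^\rho(\alpha q^j+\nu)\Big(\frac{Z(t+1,x-1)}{\lambda(t)}-Z(t,x-1)\Big).
\end{align*}
Collect terms and divide by $d_{j+1}$. Since $\lambda(t)d_{j+1}=d_j$, the result is $\EE'M(t,x)=0$. Three of the four terms of $M(t,x)$ are $\FF(t,x)$-measurable, so
\[
M(t,x)=M(t,x)-\EE'M(t,x)=(1+\beta)\lambda(t)(q-1)Z(t,x)\big(K(t,x)-\EE'K(t,x)\big).
\]
The bound follows from Lemma \ref{lem:wsc}.
\end{proof}

\subsection{The SHE}
Let $\she_\ep:=e^{-\kpz_\ep}$. We shall prove the following form of the main theorem.

\begin{theorem}\label{thm:she}
Under the hypotheses of Theorem \ref{thm:main}, $\she_\ep\Rightarrow\she$ in $\funcspace$, where $\she$ is the mild solution of \eqref{eq:she} with $V=JV_*$ and $D=JD_*$.
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
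The processes $\she_\ep$ and $\she$ almost surely take values in the set of strictly positive functions. The map $f\mapsto-\log f$ is continuous on this set, so the continuous mapping theorem applies.
\end{proof}

To pass between $\she_\ep$ and $Z$, note that $\Nf$ has bounded increments, $\mu_\ep=\OO(1)$ and $\log\lambda_\ep=\OO(\sqrt\ep)$. Therefore
\begin{equation}\label{eq:lip}
|\kpz_\ep(\tau,X)-\kpz_\ep(\tau',X')|\leq C\sqrt\ep\,\big(\ep^{-2}|\tau-\tau'|+\ep^{-1}|X-X'|\big).
\end{equation}
For integers $k\geq0$ and $x$ we have exactly $\she_\ep(\ep^2k,\ep(x-\hmu(Jk)))=Z(Jk,x)$. Taking $k=\lfloor t/J\rfloor$ and using \eqref{eq:ratios} and \eqref{eq:lip}, we obtain
\begin{equation}\label{eq:compare}
\she_\ep(\tau,X)=\big(1+\OO(\sqrt\ep)\big)Z(t,x)\qquad\text{if }|t-J\ep^{-2}\tau|\leq J\text{ and }|x-\hmu(t)-\ep^{-1}X|\leq1.
\end{equation}

\section{Tightness and proof of Theorem \ref{thm:she}}\label{sec:tight}
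\subsection{Moment bounds and tightness}
One moment and one H\"older exponent will suffice. Fix $p=20$, let $u$ be given by Definition \ref{def:nearstat} with $n=p$ and $a=\frac14$, and set $w(t,x):=e^{u\ep|x-\hmu(t)|}$.

\begin{prop}\label{prop:moments}
For $0\leq s\leq t\leq\ep^{-2}T$ and $x,x'\in\ZZ$,
\begin{align}
\norm{Z(t,x)}_p&\leq Cw(t,x),\label{eq:mom1}\\
\norm{Z(t,x)-Z(s,x')}_p&\leq C\Big(\ep\big|x-\hmu(t)-x'+\hmu(s)\big|+\ep\sqrt{t-s}\Big)^{1/4}w(t,x)w(s,x').\label{eq:mom2}
\end{align}
\end{prop}

\begin{cor}\label{cor:tight}
The laws of $\she_\ep$ are tight in $\funcspace$ as $\ep\downarrow0$. Moreover, $\norm{\she_\ep(\tau,X)}_p\leq Ce^{u|X|}$ for $\tau$ in any bounded interval.
\end{cor}
\begin{proof}
The moment bound follows from \eqref{eq:compare} and \eqref{eq:mom1}. Take two points in a fixed compact set and let $\delta=|\tau-\tau'|^{1/2}+|X-X'|$. Then
\[
\norm{\she_\ep(\tau,X)-\she_\ep(\tau',X')}_p\leq C\delta^{1/4}.
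\]
Indeed, for $\delta>\ep$ this follows from \eqref{eq:compare} and Proposition \ref{prop:moments}. For $\delta\leq\ep$ it follows from the moment bound, since the right side of \eqref{eq:lip} is at most $C\ep^{-1/2}\delta\leq C\delta^{1/2}$. As $p/8>2$, the Kolmogorov--Chentsov criterion gives tightness.
\end{proof}

To prove Proposition \ref{prop:moments}, we solve $\LL Z=M$ for $Z$. Define
\[
\gk_t(y):=\frac{\mathbf 1_{\{y\geq0\}}}{1+\beta}\Big(\frac{\beta}{1+\beta}\Big)^y,\qquad
\pk_t(y):=\frac{1+\gamma}{1+\beta}\mathbf 1_{\{y=0\}}+\frac{\mu(t)}{1+\beta}\,\gk_t(y-1).
\]
By Lemma \ref{lem:wsc}, these are probability distributions with uniformly exponential tails. Their generating functions are
\begin{equation}\label{eq:gf}
\sum_y\gk_t(y)z^y=\frac1{1+\beta(1-z)},\qquad \sum_y\pk_t(y)z^y=\frac{1+\gamma(1-z)}{1+\beta(1-z)},
\end{equation}
so their means are $\beta$ and $\mu(t)$. Convolving $\LL Z(t,\cdot)=M(t,\cdot)$ with $\gk_t$ gives the discrete SHE
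\[
Z(t+1,\cdot)=\pk_t*Z(t,\cdot)+\gk_t*M(t,\cdot).
\]
For $s<t$ let $\pk(t,s,\cdot):=\pk_{t-1}*\dots*\pk_s$ and $\gk(t,s,\cdot):=\pk_{t-1}*\dots*\pk_{s+1}*\gk_s$. Iteration yields
\begin{equation}\label{eq:duhamel}
Z(t,x)=\sum_y\pk(t,s,y)Z(s,x-y)+Z_{mg}(t,s,x),\qquad Z_{mg}(t,s,x):=\sum_{r=s}^{t-1}\sum_y\gk(t,r,x-y)M(r,y).
\end{equation}
All these sums converge absolutely for small $\ep$, by \eqref{eq:crude} and the exponential tails.

\begin{lemma}\label{lem:kernel}
Let $0\leq s<t\leq\ep^{-2}T$, $n=t-s$ and $m=\hmu(t)-\hmu(s)$. If $k$ is $\pk(t,s,\cdot)$ or $\gk(t,s,\cdot)$, then
\begin{gather*}
(i)\ \ k(x)\leq Cn^{-1/2},\qquad\qquad (ii)\ \ |k(x)-k(x')|\leq C|x-x'|^{1/2}n^{-3/4},\\
(iii)\ \ \sum_yk(y)\big(1+n^{-1/2}|y-m|\big)e^{2u\ep|y-m|}\leq C.
\end{gather*}
\end{lemma}
\begin{proof}
Let $z=e^{\mathbf i\theta}$ with $|\theta|\leq\pi$, and put $\sigma=2-2\cos\theta$. For real $c$ we have $|1+c(1-z)|^2=1+c(1+c)\sigma$. The two functions in \eqref{eq:gf} therefore have squared moduli
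\[
\frac1{1+\beta(1+\beta)\sigma}\qquad\text{and}\qquad 1-\frac{v(t)\sigma}{1+\beta(1+\beta)\sigma}.
\]
By Lemma \ref{lem:wsc}, both are at most $e^{-\theta^2/C}$. So the Fourier transform of $k$ is bounded by $e^{-n\theta^2/C}$. Fourier inversion gives (i). It also gives (ii), because $|z^{-x}-z^{-x'}|\leq2|x-x'|^{1/2}|\theta|^{1/2}$.

Next, $k$ is the law of a sum $R$ of $n$ independent variables $R_i$ with uniformly exponential tails, and $\EE R=m+\OO(1)$. Hence $\EE(R-m)^2\leq Cn$. Taylor expansion gives $\EE e^{\pm4u\ep(R_i-\EE R_i)}\leq1+C\ep^2$, and so $\EE e^{4u\ep|R-m|}\leq Ce^{C\ep^2n}\leq C$. The Cauchy--Schwarz inequality now gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
By Proposition \ref{prop:fourpoint}, any finite family of the $M(r,y)$, listed in lexicographic order, is a martingale difference sequence. For deterministic $f$ of finite support, the inequalities of Burkholder and Minkowski give
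\begin{equation}\label{eq:burk}
\Big\Vert\sum_{r,y}f(r,y)M(r,y)\Big\Vert_p^2\leq C\ep\sum_{r,y}f(r,y)^2\norm{Z(r,y)}_p^2 .
\end{equation}
Fatou's lemma extends this to the absolutely convergent sums below. We refer to the three bounds of Lemma \ref{lem:kernel} as (i)--(iii). We always use (iii) together with
\[
w(s,x-y)\leq w(t,x)\,e^{u\ep|y-m|},\qquad m=\hmu(t)-\hmu(s).
\]

We first prove \eqref{eq:mom1}. Let $\Phi(t):=\sup_x\norm{Z(t,x)}_p^2/w(t,x)^2$, which is finite by \eqref{eq:crude} and Definition \ref{def:nearstat}. By \eqref{eq:burk}, (i) and (iii),
\begin{equation}\label{eq:mg}
\norm{Z_{mg}(t,s,x)}_p^2\leq Cw(t,x)^2\,\ep\sum_{r=s}^{t-1}\frac{\Phi(r)}{\sqrt{t-r}}.
\end{equation}
Take $s=0$ in \eqref{eq:duhamel} and apply (iii) to its first term. This gives
\[
\Phi(t)\leq C+C\ep\sum_{r=0}^{t-1}\frac{\Phi(r)}{\sqrt{t-r}}.
\]
For $\kappa>0$ we have $\ep\sum_{n\geq1}n^{-1/2}e^{-\kappa\ep^2n}\leq\sqrt{\pi/\kappa}$. Thus $\Phi_*:=\max_{t\leq\ep^{-2}T}e^{-\kappa\ep^2t}\Phi(t)$ satisfies $\Phi_*\leq C+C\kappa^{-1/2}\Phi_*$, with $C$ independent of $\kappa$. Choosing $\kappa$ large proves \eqref{eq:mom1}.

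Next we prove \eqref{eq:mom2} for $s=t$. We may assume $t>0$, and we again use \eqref{eq:duhamel} from time $0$. By Definition \ref{def:nearstat} and (iii),
\[
\sum_y\pk(t,0,y)\norm{Z(0,x-y)-Z(0,x'-y)}_p\leq C(\ep|x-x'|)^{1/4}w(t,x)w(t,x').
\]
By (ii),
\[
\big(\gk(t,r,x-y)-\gk(t,r,x'-y)\big)^2\leq \frac{C|x-x'|^{1/2}}{(t-r)^{3/4}}\big(\gk(t,r,x-y)+\gk(t,r,x'-y)\big).
\]
Hence \eqref{eq:burk}, \eqref{eq:mom1} and (iii) give
\[
\norm{Z_{mg}(t,0,x)-Z_{mg}(t,0,x')}_p^2\leq C\ep\, t^{1/4}|x-x'|^{1/2}\big(w(t,x)^2+w(t,x')^2\big).
\]
Since $\ep t^{1/4}\leq C\ep^{1/2}$ and $w\geq1$, the case $s=t$ follows.

Finally let $n=t-s>0$ and $\delta=\ep|x-x'-m|+\ep\sqrt n$. Then $\ep|x-y-x'|\leq\delta(1+n^{-1/2}|y-m|)$. The equal time case and (iii) give
\[
\sum_y\pk(t,s,y)\norm{Z(s,x-y)-Z(s,x')}_p\leq C\delta^{1/4}w(t,x)w(s,x').
\]
By \eqref{eq:mg} and $\ep\sqrt n\leq\sqrt T$, we also have $\norm{Z_{mg}(t,s,x)}_p\leq C(\ep\sqrt n)^{1/2}w(t,x)\leq C\delta^{1/4}w(t,x)$. Inserting both bounds into \eqref{eq:duhamel} proves \eqref{eq:mom2}.
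\end{proof}

\subsection{The martingale problem}
For $\psi\in C_c^\infty(\RR)$ and $f\in\funcspace$, let
\begin{align*}
\mathcal M_\psi(\tau;f)&:=\int_\RR\big(f(\tau,X)-f(0,X)\big)\psi(X)\,dX-\frac{JV_*}2\int_0^\tau\!\!\int_\RR f(\tau',X)\psi''(X)\,dX\,d\tau',\\
\mathcal Q_\psi(\tau;f)&:=\mathcal M_\psi(\tau;f)^2-JD_*\int_0^\tau\!\!\int_\RR f(\tau',X)^2\psi(X)^2\,dX\,d\tau'.
\end{align*}
We use the following characterization; see also \cite[Section 4]{CST18}. It is stated in these references for unit coefficients, and the general case follows by rescaling space and time.

\begin{prop}[{\cite[Proposition 4.11]{BG97}}]\label{prop:mp}
Let $\she^{ic}$ be a random continuous function such that, for each $n$, $\norm{\she^{ic}(X)}_n$ grows at most exponentially in $|X|$. Let $\she$ be a random element of $\funcspace$ with $\she(0,\cdot)$ distributed as $\she^{ic}$. Suppose that
\begin{enumerate}
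\item[(a)] for each $T$ there is $a<\infty$ with $\sup_{\tau\leq T}\sup_Xe^{-a|X|}\EE[\she(\tau,X)^2]<\infty$;
\item[(b)] for each $\psi\in C_c^\infty(\RR)$, both $\mathcal M_\psi(\cdot;\she)$ and $\mathcal Q_\psi(\cdot;\she)$ are local martingales in the filtration of $\she$.
\end{enumerate}
Then $\she$ has the law of the mild solution of \eqref{eq:she} with $V=JV_*$ and $D=JD_*$.
\end{prop}

We now introduce the discrete counterparts of $\mathcal M_\psi$ and $\mathcal Q_\psi$. For $\phi\in C_c^\infty(\RR)$ write
\[
\pair f\phi_t:=\ep\sum_xf(t,x)\,\phi\big(\ep(x-\hmu(t))\big),\qquad \phi_\ep(t,x):=\phi\big(\ep(x-\hmu(t)+\gamma(t))\big).
\]
Every spatial sum from here on has $\OO(\ep^{-1})$ nonzero terms, and $\norm{Z}_4\leq C$ at the sites involved, by \eqref{eq:mom1}. We use this without further comment to bound errors in $L^2$. For example, \eqref{eq:compare} gives, for $k=1,2$,
\begin{equation}\label{eq:riemann}
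\pair{Z^k}\phi_t=\int_\RR\she_\ep(\tau,X)^k\phi(X)\,dX+\OO_2(\sqrt\ep)\qquad\text{if }|t-J\ep^{-2}\tau|\leq J.
\end{equation}

\begin{lemma}\label{lem:sbp}
For $f=Z$ or $f=Z^2$, and for $\phi\in C_c^\infty(\RR)$,
\[
\ep\sum_x\phi_\ep(t,x)\LL f(t,x)=\pair f\phi_{t+1}-\pair f\phi_t-\frac{\ep^2}2v(t)\pair f{\phi''}_t+\OO_2(\ep^{5/2}).
\]
\end{lemma}
\begin{proof}
Let $X=\ep(x-\hmu(t)+\gamma)$ and $A_c(x):=(1+c)\phi(X)-c\phi(X+\ep)$. Summation by parts turns the left side into
\[
\ep\sum_x\big(A_\beta(x)f(t+1,x)-A_\gamma(x)f(t,x)\big).
\]
For bounded $c$, Taylor expansion gives $A_c(x)=\phi(X-c\ep)-\frac{\ep^2}2c(1+c)\phi''(X-c\ep)+\OO(\ep^3)$. Since $X-\beta\ep=\ep(x-\hmu(t+1))$ and $X-\gamma\ep=\ep(x-\hmu(t))$, the left side equals
\[
\pair f\phi_{t+1}-\pair f\phi_t-\frac{\ep^2}2\Big(\beta(1+\beta)\pair f{\phi''}_{t+1}-\gamma(1+\gamma)\pair f{\phi''}_t\Big)+\OO_2(\ep^3).
\]
To finish, note that $\pair f{\phi''}_{t+1}=\pair f{\phi''}_t+\OO_2(\sqrt\ep)$ by \eqref{eq:riemann}.
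\end{proof}

For $n\in\ZZ_{\geq0}$ define
\[
M_\psi(n):=\ep\sum_{t=0}^{n-1}\sum_x\psi_\ep(t,x)M(t,x),\qquad [M_\psi](n):=\ep^2\sum_{t=0}^{n-1}\sum_x\psi_\ep(t,x)^2M(t,x)^2.
\]
By Proposition \ref{prop:fourpoint}, the variables $M(t,x)$, $x\in\ZZ$, are centered and pairwise orthogonal given $\FF(t)$. So $M_\psi$ and $M_\psi^2-[M_\psi]$ are $\FF(n)$-martingales. The required self-averaging is the following statement, which we prove in Section \ref{sec:selfavg}.

\begin{prop}\label{prop:selfavg}
For $\psi\in C_c^\infty(\RR)$ and $n\leq\ep^{-2}T$,
\[
[M_\psi](n)=\frac{\rho(I-\rho)}I\,\ep^2\sum_{t=0}^{n-1}v(t)\pair{Z^2}{\psi^2}_t+\OO_2(\sqrt\ep).
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:she}}
By Corollary \ref{cor:tight}, it is enough to check that each subsequential limit $\she$ of $\she_\ep$ satisfies the hypotheses of Proposition \ref{prop:mp}. Its initial value has the law of $e^{-\kpz^{ic}}$. The moment conditions follow by Fatou's lemma from Definition \ref{def:nearstat}, \eqref{eq:compare} and Corollary \ref{cor:tight}. It remains to prove (b).

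Fix $\tau\geq0$, take $T>J\tau$, and let $n(\tau):=J\lceil\ep^{-2}\tau\rceil$. Split the times $t<n(\tau)$ into blocks of length $J$. On each block, apply \eqref{eq:riemann} and the formula for $\sum v(t)$ in Lemma \ref{lem:wsc}. For $k=1,2$ this gives
\[
\ep^2\sum_{t<n(\tau)}v(t)\pair{Z^k}\phi_t=JV_*\int_0^\tau\!\!\int_\RR\she_\ep(\tau',X)^k\phi(X)\,dX\,d\tau'+\OO_2(\sqrt\ep).
\]
Summing Lemma \ref{lem:sbp} with $f=Z$ over $t<n(\tau)$, and applying Proposition \ref{prop:selfavg}, we obtain
\begin{align*}
M_\psi(n(\tau))&=\mathcal M_\psi(\tau;\she_\ep)+\OO_2(\sqrt\ep),\\
[M_\psi](n(\tau))&=JD_*\int_0^\tau\!\!\int_\RR\she_\ep(\tau',X)^2\psi(X)^2\,dX\,d\tau'+\OO_2(\sqrt\ep).
\end{align*}
Let $\mathcal Y$ stand for $\mathcal M_\psi$ or $\mathcal Q_\psi$. By Corollary \ref{cor:tight}, $\mathcal Y(\tau;\she_\ep)$ is bounded in $L^2$. By the last display, it differs from an $\FF(n(\tau))$-martingale by a term that tends to zero in $L^1$.

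Let $\tau_0\leq\tau$, and let $F(f)$ be a bounded continuous function of the restriction of $f$ to $[0,\tau_0]\times\RR$. Then $F(\she_\ep)$ is $\FF(n(\tau_0))$-measurable, so
\[
\lim_{\ep\downarrow0}\EE\Big[F(\she_\ep)\big(\mathcal Y(\tau;\she_\ep)-\mathcal Y(\tau_0;\she_\ep)\big)\Big]=0.
\]
The integrand is a continuous function of $\she_\ep$ and is bounded in $L^2$. Passing to the limit along the subsequence gives $\EE[F(\she)(\mathcal Y(\tau;\she)-\mathcal Y(\tau_0;\she))]=0$. Thus $\mathcal Y(\cdot;\she)$ is a martingale, which proves (b).\qed

\section{Proof of Proposition \ref{prop:selfavg} via squaring the four point relation}\label{sec:selfavg}
\subsection{Two identities at a vertex}
Let $\brho:=\rho/I$ and
\[
\Delta(t,x):=Z(t+1,x)-Z(t,x),\qquad U(t,x):=\beta Z(t+1,x-1)-\gamma Z(t,x-1).
\]
Since $U(t,x)$ is $\FF(t,x)$-measurable, the products $U(t,x)M(t,x)$ are again martingale differences in the lexicographic order. In particular they are orthogonal in $L^2$.

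\begin{lemma}\label{lem:key}
At every vertex $(t,x)$,
\begin{gather}
M(t,x)^2+2U(t,x)M(t,x)=\mu(t)\LL(Z^2)(t,x)+(1+\beta)(1+\gamma)\Delta(t,x)^2-\beta\gamma\,\Delta(t,x-1)^2,\label{eq:key1}\\
\Delta(t,x)^2=\ep\brho(1-\brho)Z(t,x)^2+\big(\tfrac12-\brho\big)\sqrt\ep\,\big(Z(t+1,x)^2-Z(t,x)^2\big)+\OO(\ep^{3/2})Z(t,x)^2.\label{eq:key2}
\end{gather}
\end{lemma}
\begin{proof}
The relation $\LL Z=M$ says that $U+M=(1+\beta)Z(t+1,x)-(1+\gamma)Z(t,x)$. Apply the algebraic identity
\[
(cz-c'z')^2=(c-c')(cz^2-c'z'^2)+cc'(z-z')^2
\]
to $U+M$ and to $U$. In both cases $c-c'=\mu(t)$. Subtracting the two results gives \eqref{eq:key1}.

Write $K=K(t,x)$. By \eqref{eq:ratios} and Lemma \ref{lem:wsc}, $Z(t+1,x)/Z(t,x)=1+\sqrt\ep(K-\brho)+\OO(\ep)$. Hence
\[
\frac{\Delta(t,x)^2}{Z(t,x)^2}=\ep(K-\brho)^2+\OO(\ep^{3/2}),\qquad \frac{Z(t+1,x)^2-Z(t,x)^2}{Z(t,x)^2}=2\sqrt\ep(K-\brho)+\OO(\ep).
\]
As $K^2=K$, we have $(K-\brho)^2=\brho(1-\brho)+(1-2\brho)(K-\brho)$. This proves \eqref{eq:key2}.
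\end{proof}

\subsection{Proof of Proposition \ref{prop:selfavg}}
Let $\phi=\psi^2$ and $E(t):=\pair{Z^2}\phi_t$. Consider the row sums
\begin{gather*}
S(t):=\sum_x\phi_\ep(t,x)M(t,x)^2,\qquad G(t):=\sum_x\phi_\ep(t,x)\Delta(t,x)^2,\\
W(t):=\sum_x\phi_\ep(t,x)U(t,x)M(t,x).
\end{gather*}
Then $[M_\psi](n)=\ep^2\sum_{t<n}S(t)$. Each of $E,S,G$ is a sum of $\OO(\ep^{-1})$ terms of size $\OO_2(\ep)$, while $W$ is a sum of $\OO(\ep^{-1})$ orthogonal terms of size $\OO_2(\sqrt\ep)$. So all four are $\OO_2(1)$.

Multiply \eqref{eq:key1} by $\phi_\ep(t,x)$ and sum over $x$. For the first term on the right, use Lemma \ref{lem:sbp} with $f=Z^2$. In the last term, shift $x$ by one and use $\phi_\ep(t,x+1)=\phi_\ep(t,x)+\OO(\ep)$. We get
\begin{equation}\label{eq:row}
S(t)+2W(t)=\mu(t)\,\frac{E(t+1)-E(t)}\ep+(1+\beta+\gamma)G(t)+\OO_2(\ep).
\end{equation}
Since $\mu(t)\geq C^{-1}$, a first consequence is
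\begin{equation}\label{eq:dE}
E(t+1)-E(t)=\OO_2(\ep).
\end{equation}

Next, sum \eqref{eq:key2} against $\phi_\ep(t,x)$. For $s=t$ and $s=t+1$ we have $\ep\sum_x\phi_\ep(t,x)Z(s,x)^2=E(s)+\OO_2(\ep)$. By \eqref{eq:dE}, the second term on the right of \eqref{eq:key2} therefore contributes $\OO_2(\sqrt\ep)$, and so does the third. Thus
\[
G(t)=\brho(1-\brho)E(t)+\OO_2(\sqrt\ep).
\]
Insert this into \eqref{eq:row}. By Lemma \ref{lem:wsc}, $\mu(t)=I^{-1}+\OO(\sqrt\ep)$ and $1+\beta+\gamma=v(t)/\mu(t)=Iv(t)+\OO(\sqrt\ep)$. Using \eqref{eq:dE} once more, we arrive at
\[
S(t)=\frac{\rho(I-\rho)}I\,v(t)E(t)+\frac{E(t+1)-E(t)}{I\ep}-2W(t)+\OO_2(\sqrt\ep).
\]
Now multiply by $\ep^2$ and sum over $t<n\leq\ep^{-2}T$. The second term telescopes to $\ep(E(n)-E(0))/I=\OO_2(\ep)$. The $W(t)$ are orthogonal, so $\ep^2\sum_{t<n}W(t)=\OO_2(\ep^2\sqrt n)=\OO_2(\ep)$. The errors add up to $\OO_2(\sqrt\ep)$. This proves the proposition, and with it Theorems \ref{thm:she} and \ref{thm:main}.\qed

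\end{document}
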